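\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bF}{\bar F}
\newcommand{\bG}{\bar G}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\title{Stability and scaling limits of the number of busy servers in an arbitrary $G/G/\infty$ queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z(t)$ be the number of busy servers in a $G/G/\infty$ queue with interarrival time $\xi$ and service time $\eta$. Nothing is assumed about the joint law of $\xi$ and $\eta$. We prove that the queue is stable if and only if $\E\min(\eta,t)=O(\E\min(\xi,t))$, by means of a renewal inequality with an absolute constant. We then find all limit laws of $Z(t)/a(t)$ for regularly varying $a$ outside the classical stationary regime, with necessary and sufficient conditions for convergence in the Ces\`aro sense. The convergence is ordinary convergence in distribution in all but one boundary situation. The limits include zero-modified geometric laws and a family of generalized Pareto laws.
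\end{abstract}

\section{Introduction}

Let $(\xi_k,\eta_k)$, $k\ge1$, be independent copies of a pair $(\xi,\eta)$ of positive random variables whose joint law is arbitrary. Put $S_0:=0$, $S_k:=\xi_1+\ldots+\xi_k$ and
$$Z(t):=\sum_{k\ge0}\1_{\{S_k\le t<S_k+\eta_{k+1}\}},\qquad t\ge0 .$$
If customer $k$ enters a system with infinitely many servers at time $S_k$ and stays for the time $\eta_{k+1}$, then $Z(t)$ servers are busy at time $t$.

When $\E\xi<\infty$, the first-order behaviour of $Z$ is governed by a classical dichotomy. The queue is stable if $\E\eta<\infty$ and grows otherwise. In the second case the fluctuations were studied by Kaplan \cite{Kap}. Iksanov, Jedidi and Bouzeffour \cite{IJB} proved Gaussian functional limit theorems for them under arbitrary dependence.

When $\E\xi=\infty$, even the first-order behaviour is known only in special cases. Mikosch and Resnick \cite{MR} treated independent $\xi$ and $\eta$ with regularly varying tails. Their results were extended, partly to dependent pairs and to more general shot noise, in \cite{IMM14,IMM17,IKMS,KM,MV}. The limit theorems of these papers give sufficient conditions. For $\E\xi=\infty$ they assume that $\Prob\{\xi>t\}$ is regularly varying with an index larger than $-1$; the index $-1$ is explicitly left aside in \cite{IMM17}.

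This paper addresses two questions for a completely general pair $(\xi,\eta)$. When is the queue stable? Which scaling limits can $Z$ have, and when does each occur? Both answers are expressed through truncated means. Write $\bG(t):=\Prob\{\xi>t\}$, $\bF(t):=\Prob\{\eta>t\}$ and
$$m_\xi(t):=\E(\xi\wedge t),\qquad m_\eta(t):=\E(\eta\wedge t),\qquad \rho(t):=\frac{m_\eta(t)}{m_\xi(t)},\qquad \rho^*(t):=\sup_{0<s\le t}\rho(s).$$
Note that $\rho(0+)=1$. Unspecified limits are taken as $t\to\infty$.

\begin{Theorem}\label{main1}
There is an absolute constant $C_0$ such that, for every law of $(\xi,\eta)$, all $t>0$ and all $k\ge1$,
\begin{equation}\label{order}
\rho^*(t)\le\sup_{0\le s\le t}\E Z(s)\le C_0\rho^*(t),\qquad \E\binom{Z(t)}{k}\le (C_0\rho^*(t))^k .
\end{equation}
The following assertions are equivalent:
\begin{itemize}
\item[(i)] the family $(Z(t))_{t\ge0}$ is tight;
\item[(ii)] $\sup_{t\ge0}\E e^{\delta Z(t)}<\infty$ for some $\delta>0$;
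\item[(iii)] $\E(\eta\wedge t)=O(\E(\xi\wedge t))$.
\end{itemize}
Furthermore, $Z(t)\to0$ in probability if and only if $\E Z(t)\to0$, and this holds if and only if $\rho(t)\to0$.
\end{Theorem}

For $\E\xi<\infty$, condition (iii) reads $\E\eta<\infty$. The main point of the theorem is the upper bound on the mean. Let $U(x):=\sum_{k\ge0}\Prob\{S_k\le x\}$ be the renewal function. Erickson's inequality $x/m_\xi(x)\le U(x)\le 2x/m_\xi(x)$ (see \cite{E73}) yields a bound on $\E Z(t)$ of the order $1+\int_1^t\bF(y)/m_\xi(y)\dd y$. If $\E\xi=\infty$, this diverges even when $\xi$ and $\eta$ have the same law, although $\E Z(t)=1$ in that case. Proposition \ref{ineq} below extends Erickson's inequality, up to the constant, from the function $1$ to all nonincreasing functions. We are not aware of an earlier version of it.

To describe the limits we say that $Y_t$ has the \emph{Ces\`aro limit} $Y$ if
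$$\frac1t\int_0^t\E g(Y_s)\dd s\to\E g(Y)$$
for all bounded continuous $g$. Convergence in distribution implies this. We begin with limits that need no normalization.

\begin{Theorem}\label{main2}
Assume that $\E\xi=\infty$ and put $\rho_0(t):=\E(\xi\wedge\eta\wedge t)/m_\xi(t)$. Then $Z(t)$ has a Ces\`aro limit $Y$ if and only if the finite limits $c:=\lim\rho(t)$ and $d:=\lim\rho_0(t)$ exist. In this case
\begin{equation}\label{geom}
\Prob\{Y=0\}=\frac{1-d}{1+c-d},\qquad \Prob\{Y=k\}=\frac{c\,(c-d)^{k-1}}{(1+c-d)^{k+1}},\quad k\ge1 .
\end{equation}
The convergence holds in distribution if and only if, in addition, $\E Z(t)\to c$ and the probability that the latest customer is still in service at time $t$ tends to $d$. These two relations hold automatically if $c=0$ or if $m_\xi$ is regularly varying.
\end{Theorem}

Thus the dependence between $\xi$ and $\eta$ enters the limit through the single number $d$. For independent $\xi$ and $\eta$ we have $d=0$, and the limit is geometric. This case, with proportional regularly varying tails, goes back to \cite{MR}. A geometric limit for a related quantity in the Bernoulli sieve was obtained in \cite{I12}. Section \ref{laws} contains an example in which the Ces\`aro limit exists but $Z(t)$ does not converge in distribution.

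For growing normalizations, the list of limits consists of two families. For $0\le\beta<\alpha<1$ put
$$Y_{\alpha,\beta}:=\frac{1-\beta}{1-\alpha}\int_{[0,1]}(1-y)^{-\beta}\dd W_\alpha^{\leftarrow}(y),$$
where $W_\alpha^\leftarrow$ is the inverse of a subordinator with Laplace exponent $\Gamma(1-\alpha)s^\alpha$. For $\kappa\in(0,1)$ let $Y_\kappa$ have the generalized Pareto law
$$\Prob\{Y_\kappa>x\}=\big(1-(1-\kappa)x\big)^{\kappa/(1-\kappa)},\qquad 0\le x\le (1-\kappa)^{-1}.$$
At the endpoints, put $Y_0:=1$ and let $Y_1$ be standard exponential.

\begin{Theorem}\label{main3}
Let $a$ be regularly varying at $\infty$ with $a(t)\to\infty$. Then $Z(t)/a(t)$ has a Ces\`aro limit other than the constant $0$ if and only if $\rho(t)/a(t)$ has a finite positive limit and one of the following conditions holds.
\begin{itemize}
\item[(A)] $\bG$ and $\bF$ are regularly varying with indices $-\alpha$ and $-\beta$, where $0\le\beta<\alpha<1$.
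\item[(B)] $m_\xi(t)=\psi(m_\eta(t))$ for a function $\psi$ that is regularly varying at $\infty$ with index $\kappa\in[0,1]$. If $\kappa>0$, then $\rho$ is slowly varying.
\end{itemize}
The limit of $Z(t)/\rho(t)$ is then $Y_{\alpha,\beta}$ in case {\rm(A)} and $Y_\kappa$ in case {\rm(B)}. The convergence holds in distribution, except possibly when $\kappa=1$ and $m_\xi$ is not regularly varying.
\end{Theorem}

These results exhaust the uncentred scaling limits of $Z$. Indeed, let $a$ be measurable, and let $Z(ut)/a(t)$ converge in distribution for every $u>0$, with a nonzero limit for $u=1$. By convergence of types, $a$ is regularly varying. Moreover, $a(t)$ tends either to $\infty$ or to a positive constant.\footnote{Since $Z$ is integer-valued, $\liminf a(t)>0$. If $a$ is slowly varying and has no limit, its limit points fill an interval. For every finite limit point $b$ the limit law is carried by $b^{-1}\mathbb Z$, so it is concentrated at $0$.} The first case is covered by Theorem \ref{main3}. The second is covered by Theorem \ref{main2} if $\E\xi=\infty$. If $\E\xi<\infty$, Theorem \ref{main1} shows that it is the classical regime $\E\eta<\infty$.

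The sufficiency of (A) is known. Marynych and Verovkin \cite{MV}, following \cite{MR,IMM17,IKMS}, proved under (A) that $(Z(ut)/\rho(t))_{u>0}$ converges in the $J_1$-topology on $D(0,\infty)$. So by Theorem \ref{main3} a single nondegenerate one-dimensional limit, with $a$ of positive index, already forces functional convergence. Exponential limits under regular variation of $\bG$ appear in \cite{IMM14,IMM17,KM}. The setting of \cite{IJB} falls under (B) with $\kappa=0$, where $\rho$ is asymptotic to the centering used there. To our knowledge, the necessity assertions, the laws $Y_\kappa$ with $0<\kappa<1$, and the limit theorems for irregular $\bG$ are new. The model for such a converse is the Darling--Kac theorem \cite{DK}, and we borrow its moment method.

Two problems are not settled here. We do not classify limits that require centering. In the exceptional case of Theorem \ref{main3} we do not characterize ordinary convergence, for which our conditions are only shown to be necessary.

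Sections \ref{pr1}, \ref{pr2} and \ref{pr3} contain the proofs of the three theorems. Section \ref{laws} discusses the limit laws, and four auxiliary lemmas are proved in the appendix.

We write $m:=m_\xi$ from now on. Functions of time vanish on the negative half-line, and $f*U(t):=\int_{[0,t]}f(t-y)\,U({\rm d}y)$. Then $\E Z=\bF*U$ and $\bG*U=1$ on $[0,\infty)$. The last identity and Fubini's theorem show that, for locally bounded $f$,
\begin{equation}\label{basic}
\int_0^tf(y)\dd y=\int_0^t\bG(y)\,(f*U)(t-y)\dd y .
\end{equation}
Standard facts on regular variation are taken from \cite{BGT}.

\section{Proof of Theorem \ref{main1}}\label{pr1}

\begin{Proposition}\label{ineq}
There is an absolute constant $C_0$ such that, for every law of $\xi$, every nonincreasing right-continuous $h:[0,\infty)\to[0,\infty)$ and every $t>0$,
$$\sup_{0<x\le t}\frac{\int_0^xh(y)\dd y}{m(x)}\le\sup_{0\le s\le t}h*U(s)\le C_0\sup_{0<x\le t}\frac{\int_0^xh(y)\dd y}{m(x)} .$$
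\end{Proposition}

We first prove the upper bound for the function $h(x)=\bG(x/2)$ and then reduce the general case to it. Put $\nu(x):=\inf\{k:S_k>x\}$. Let $J_x:=\xi_{\nu(x)}$ be the step that crosses the level $x$, and let $A_x:=x-S_{\nu(x)-1}$ be the age at time $x$.

\begin{Lemma}\label{cross}
There is an absolute constant $c_0>0$ such that $\Prob\{J_x>x/8\}\ge c_0\,\bG(x/4)U(x)$ for all $x>0$.
\end{Lemma}

\begin{proof}
Let $X$ be a compound Poisson process with rate $1$ and jumps $\xi_1,\xi_2,\ldots$ Its passage time above $x$ has mean $U(x)$. Put $\lambda:=\bG(x/8)$; we may assume that $\lambda>0$. Let $T$ be the process made of the jumps of size at most $x/8$. The remaining jumps $b_1,b_2,\ldots$ occur at the points $\tau_1<\tau_2<\ldots$ of a Poisson process with rate $\lambda$. The three objects $T$, $(b_j)$ and $(\tau_j)$ are independent. Since $b_1+\ldots+b_8>x$, we have $U(x)\le8/\lambda$ and hence
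\begin{equation}\label{eight}
\bG(x/4)U(x)\le 8 .
\end{equation}
If $T\equiv0$, then $J_x>x/8$ a.s., and we are done.

Otherwise put $\sigma(y):=\inf\{s\ge0:T_s>y\}$ and $r:=\E\sigma(x)$, so that $U(x)\le r<\infty$. The Markov property shows that $y\mapsto\E\sigma(y)$ is subadditive on $[0,\infty)$. It also gives $\E(\sigma(x)-s)^+\le r\,\Prob\{\sigma(x)>s\}$, and integrating over $s$ we get $\E\sigma(x)^2\le2r^2$.

\smallskip
\noindent{\sc Case $\lambda r\le1/16$.} The jump $b_1$ crosses $x$ whenever $b_1>x/4$ and $\sigma(3x/4)\le\tau_1<\sigma(x)$. This event has probability
$$\bG(x/4)\,\E\int_{\sigma(3x/4)}^{\sigma(x)}e^{-\lambda s}\dd s\ \ge\ \bG(x/4)\big(\E(\sigma(x)-\sigma(3x/4))-\lambda r^2\big).$$
As $T_{\sigma(3x/4)}\le7x/8$, we have $\E(\sigma(x)-\sigma(3x/4))\ge\E\sigma(x/8)\ge r/8$. So the probability is at least $\bG(x/4)\,r/16$.

\smallskip
\noindent{\sc Case $\lambda r>1/16$.} By the Paley--Zygmund inequality, $\lambda\sigma(x)\ge1/32$ with probability at least $1/8$. Condition on such a path of $T$ and on $(b_j)$, and put $s_j:=\sigma(x-b_1-\ldots-b_j)$. Then $\sigma(x)=s_0\ge s_1\ge\ldots\ge s_8=0$, and $b_j$ crosses $x$ whenever $s_j<\tau_j<s_{j-1}$.

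For some $j\le8$ the interval $(\lambda s_j,\lambda s_{j-1})\cap(0,1/32)$ has length at least $1/256$. The variable $\lambda\tau_j$ has the gamma law with shape $j$. It therefore falls into this interval with probability bounded below by a positive absolute constant. Now apply \eqref{eight}.
\end{proof}

\begin{Lemma}\label{half}
For all $t\ge0$, $N(t):=\int_{[0,t]}\bG((t-y)/2)\,U({\rm d}y)\le1+8/c_0$.
\end{Lemma}

\begin{proof}
For $x>0$, the subadditivity of $U$ gives
$$\Prob\{J_x>x\}=\bG(x)U(x)\le2\bG(x)U(x/2)\le2\,\Prob\{A_x\ge x/2\}.$$
Hence, by Lemma \ref{cross},
\begin{equation}\label{scale}
c_0\,\bG(x/4)U(x)\le\Prob\{x/8<J_x\le x\}+2\,\Prob\{x/2\le A_x\le x\}.
\end{equation}

We have $N(t)=\E\sum_k\bG((t-S_k)/2)\1_{\{S_k\le t\}}$. A term with $S_k=t$ contributes at most $1$. For $j\in\mathbb Z$, consider the terms with $t-S_k\in(2^{j-1},2^j]$. If there are any, let $x_j$ be the value of $t-S_k$ for the first of them. Each of these terms is at most $\bG(x_j/4)$. Given the walk up to the first of them, their expected number is at most $U(x_j)$.

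Apply \eqref{scale} at that stopping time. The shifted walk has crossing step $J_t$ and age $A_t$ at the level $x_j$. So the terms under consideration contribute at most
$$c_0^{-1}\big(\Prob\{2^{j-4}<J_t\le2^j\}+2\,\Prob\{2^{j-2}<A_t\le2^j\}\big).$$
The sum of these bounds over $j$ is at most $8/c_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ineq}]
The lower bound follows from \eqref{basic}. For the upper bound we may assume that $\int_0^xh(y)\dd y\le m(x)$ for $x\le t$. Then $xh(x)\le m(x)$ for these $x$, and $h(0)\le1$. Define $V(x):=0$ for $x\le0$ and
$$V(x):=\sup_{0<y\le x}\int_y^x\frac{h(z)-\bG(z)}{m(z)}\dd z,\qquad 0<x\le t .$$
The function $D(x):=\int_0^xh(z)\dd z-m(x)$ satisfies $-m\le D\le0$. Integration by parts gives
$$\int_y^x\frac{{\rm d}D}{m}=\frac{D(x)}{m(x)}-\frac{D(y)}{m(y)}+\int_y^x\frac{D}{m^2}\dd m\le1 .$$
Thus $0\le V\le1$.

Let $0<z\le x/2$. Since $h$ and $\bG$ are monotone and $m(x/2)\ge m(x)/2$,
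$$V(x)-V(x-z)\ge\int_{x-z}^x\frac{h(y)-\bG(y)}{m(y)}\dd y\ge z\,\frac{h(x)-2\bG(x/2)}{m(x)} .$$
For $z>x/2$ we use $V(x)-V(x-z)\ge-1$. Also,
$$m(x)-x\bG(x/2)\le\E\,\xi\1_{\{\xi\le x/2\}}\le m(x).$$
Together with $xh(x)\le m(x)$, these bounds give
$$V(x)-\E V(x-\xi)\ge h(x)-4\bG(x/2),\qquad 0<x\le t .$$
The inequality is trivial for $x=0$. Convolving it with $U$, we obtain $h*U(s)\le V(s)+4N(s)$ for $s\le t$. Lemma \ref{half} completes the proof.
\end{proof}

We can now prove Theorem \ref{main1}. The first part of \eqref{order} is Proposition \ref{ineq} with $h=\bF$. Put $B_k(t):=\E\binom{Z(t)}{k}$. Classify the $k$-element sets of customers present at time $t$ by their earliest member. This gives, for $k\ge2$,
\begin{equation}\label{binom}
B_k=f_k*U,\qquad f_k(y):=\E\big[\1_{\{\eta>y\}}B_{k-1}(y-\xi)\big].
\end{equation}
Hence $B_k(t)\le B_1(t)\sup_{s\le t}B_{k-1}(s)$, which proves the second part of \eqref{order}.

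Since $\E(1+\delta)^{Z(t)}=1+\sum_{k\ge1}\delta^kB_k(t)$, (iii) implies (ii). Clearly, (ii) implies (i). If (iii) fails, choose $s_t\le t$ with $\E Z(s_t)\ge\rho^*(t)/2$. By \eqref{order}, $\E Z(s_t)^2\le3(C_0\rho^*(t))^2$. The Paley--Zygmund inequality then shows that $\Prob\{Z(s_t)\ge\rho^*(t)/4\}$ is bounded away from $0$. As $\rho^*(t)\to\infty$, (i) fails.

Suppose that $Z(t)\to0$ in probability. Then (i) holds, hence (ii) holds, and so $\E Z(t)\to0$. By \eqref{basic} with $f=\bF$, this implies $\rho(t)\to0$.

Conversely, let $\rho(t)\to0$. Then $\E\xi=\infty$, so by Blackwell's theorem
\begin{equation}\label{black}
U(t)-U(t-K)\to0\quad\text{for every }K>0 .
\end{equation}
Given $\eps>0$, choose $\delta>0$ so small that $\int_0^x(\bF(y)\wedge\delta)\dd y\le\eps m(x)$ for all $x>0$. Then $(\bF\wedge\delta)*U\le C_0\eps$ by Proposition \ref{ineq}. The function $(\bF-\delta)^+$ has bounded support, so $(\bF-\delta)^+*U(t)\to0$ by \eqref{black}. Thus $\E Z(t)\to0$, and the proof of Theorem \ref{main1} is complete.

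\section{Proof of Theorem \ref{main2}}\label{pr2}

In this section and the next we compare $Z$ with a process that depends on the marginal laws only. Let $\mathbf e_1,\mathbf e_2,\ldots$ be standard exponential variables, independent of each other and of everything else. Put
$$R(t):=\sum_{k\ge0}\mathbf e_{k+1}\bF(t-S_k)\1_{\{S_k\le t\}} .$$
Then $R(t)=\int_0^\infty\bF(t-X_s)\1_{\{X_s\le t\}}\dd s$, where $X$ is the compound Poisson process with holding times $\mathbf e_k$ and jumps $\xi_k$. Put $M_k(t):=\E R(t)^k$ and $w_\lambda(t):=1-\E e^{-\lambda R(t)}$. The Markov property of $X$ gives Kac's formulae
\begin{equation}\label{kac}
M_k=k\,(\bF M_{k-1})*U,\qquad w_\lambda=\lambda\,(\bF(1-w_\lambda))*U .
\end{equation}
By \eqref{basic}, the second of them yields
\begin{equation}\label{lap}
\lambda\int_0^t\bF(y)(1-w_\lambda(y))\dd y=\int_0^t\bG(y)w_\lambda(t-y)\dd y\le m(t).
\end{equation}
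Since $\bF$ is nonincreasing, $\bF\1_{[0,t]}$ is a.e.\ a mixture of the functions $\1_{[0,x]}$, $x\le t$. Therefore
\begin{equation}\label{mono}
\int_0^xg_1\le\int_0^xg_2\ \text{ for all }x\le t\quad\Longrightarrow\quad\int_0^t\bF g_1\le\int_0^t\bF g_2 .
\end{equation}

Assume now that $\E\xi=\infty$. By \eqref{binom},
$$\int_0^tf_k(y)\dd y=\E\int_0^{(\eta\wedge t-\xi)^+}B_{k-1}(y)\dd y,\qquad \E(\eta\wedge t-\xi)^+=m(t)(\rho(t)-\rho_0(t)).$$
Since $m(t)\to\infty$, we obtain the following. If $\rho$ is bounded and $t^{-1}\int_0^tB_{k-1}(y)\dd y\to b_{k-1}$, then
\begin{equation}\label{step}
\frac1{m(t)}\int_0^tf_k(y)\dd y=b_{k-1}(\rho(t)-\rho_0(t))+o(1).
\end{equation}

\smallskip
\noindent{\sc Sufficiency.} Let $\rho(t)\to c$ and $\rho_0(t)\to d$. By Lemma \ref{taub}, \eqref{step} and induction,
$$\frac1t\int_0^tB_k(y)\dd y\to c(c-d)^{k-1},\qquad k\ge1 .$$
These are the binomial moments of the law \eqref{geom}, and they determine it. Hence $Z(t)$ has this law as its Ces\`aro limit.

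\smallskip
\noindent{\sc Necessity.} Let $Z(t)$ have a Ces\`aro limit $Y$. By Lemma \ref{comp}, the averaged laws of $R$ are tight. So $x^{-1}\int_0^x(1-w_1(y))\dd y$ is bounded away from $0$ on $(0,\infty)$. Now \eqref{lap} and \eqref{mono} show that $\rho$ is bounded.

By Theorem \ref{main1}, all powers of $Z(t)$ are uniformly integrable. Hence $t^{-1}\int_0^tB_k(y)\dd y\to b_k:=\E\binom Yk$. Lemma \ref{taub} gives $\rho(t)\to b_1$. Together with \eqref{step} it also gives $b_1(\rho(t)-\rho_0(t))\to b_2$. Thus $\rho_0(t)$ converges if $b_1>0$. If $b_1=0$, then $\rho_0(t)\le\rho(t)\to0$.

\smallskip
\noindent{\sc Convergence in distribution.} Let $\rho(t)\to c$ and $\rho_0(t)\to d$. Put $\bF_0(y):=\Prob\{\xi\wedge\eta>y\}$. Then $q(t):=\bF_0*U(t)$ is the probability that the latest customer is in service at time $t$.

Suppose that $B_{k-1}(t)\to b_{k-1}$. For every $\eps>0$ there are $K$ and $C$ such that
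$$\big|f_k(y)-b_{k-1}(\bF(y)-\bF_0(y))\big|\le\eps\bF(y)+C\,\Prob\{y-K<\xi\le y\}.$$
The convolution of the last probability with $U$ is at most $U(t)-U(t-K)$. By \eqref{black},
$$B_k(t)=b_{k-1}(B_1(t)-q(t))+o(1).$$
Consequently, if $B_1(t)\to c$ and $q(t)\to d$, then $B_k(t)\to c(c-d)^{k-1}$ for all $k$, and $Z(t)$ converges in distribution. Conversely, convergence in distribution implies $B_1(t)\to c$ and $B_2(t)\to c(c-d)$. Then $q(t)\to d$, by the last display if $c>0$ and by $q\le B_1$ if $c=0$.

It remains to prove the last sentence of the theorem. Let $h$ be $\bF$ or $\bF_0$, and let $b:=\lim\int_0^th(y)\dd y/m(t)$. We have to check that $h*U(t)\to b$. If $b=0$, this is Theorem \ref{main1} for the service time $\eta$ or $\xi\wedge\eta$. If $b>0$ and $m$ is slowly varying, it follows from Lemma \ref{key}. If $b>0$ and $m$ is regularly varying with a positive index, then $h\sim b\bG$ by the monotone density theorem. The claim then follows from $\bG*U=1$ and \eqref{black}. This proves Theorem \ref{main2}.

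\section{Proof of Theorem \ref{main3}}\label{pr3}

Let $p\ge0$ be the index of $a$. Replacing $a$ by an asymptotically equivalent function, we may assume that it is positive and continuous on $[0,\infty)$, and increasing if $p>0$. By Lemma \ref{comp}, $Z(t)/a(t)$ and $R(t)/a(t)$ have the same limits, in both senses.

\subsection*{Sufficiency}

Here $\rho$ is regularly varying and tends to $\infty$. Under (A), Proposition 1 in \cite{MV} states that
$$\Big(\frac{\bG(t)}{\bF(t)}Z(ut)\Big)_{u>0}\ \Rightarrow\ \Big(\int_{[0,u]}(u-y)^{-\beta}\dd W^\leftarrow_\alpha(y)\Big)_{u>0}$$
in the $J_1$-topology on $D(0,\infty)$, whatever the dependence between $\xi$ and $\eta$. The limit is self-similar and so has no fixed discontinuities. Since $\rho\sim\frac{1-\alpha}{1-\beta}\,\bF/\bG$ by Karamata's theorem, the claim follows.

Assume (B). Then $\rho$ is a regularly varying function of $m_\eta$ with index $1-\kappa$. Karamata's theorem, applied in the variable $m_\eta$, gives
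\begin{equation}\label{kar}
\int_0^t\bF(y)\rho(y)^{k-1}\dd y\sim\frac{m(t)\rho(t)^k}{1+(k-1)(1-\kappa)},\qquad k\ge1 .
\end{equation}
The moments of $Y_\kappa$ are
$$\E Y_\kappa^k=k!\prod_{j=0}^{k-1}\big(1+j(1-\kappa)\big)^{-1}\le k!,$$
and they determine its law.

\smallskip
\noindent{\sc Case of slowly varying $m$.} By \eqref{kac}, Lemma \ref{key}, \eqref{kar} and induction,
$$M_k(t)\sim\frac{k}{m(t)}\int_0^t\bF(y)M_{k-1}(y)\dd y\sim\rho(t)^k\,\E Y_\kappa^k .$$
So $R(t)/\rho(t)$ converges in distribution to $Y_\kappa$.

This case includes all $\kappa<1$. If $\kappa=0$, then $m=\psi(m_\eta)$ is slowly varying because $1\le m_\eta(2t)/m_\eta(t)\le2$. If $0<\kappa<1$, then $\rho(2t)/\rho(t)\sim(m_\eta(2t)/m_\eta(t))^{1-\kappa}$ and $\rho$ is slowly varying. Hence $m_\eta$ is slowly varying, and so is $m=m_\eta/\rho$.

\smallskip
\noindent{\sc Case $\kappa=1$ with arbitrary $m$.} We show by induction that $\int_0^tM_k(y)\dd y\sim k!\,t\rho(t)^k$. This is trivial for $k=0$. If it holds for $k-1$, then $\int_0^tM_{k-1}\sim(k-1)!\int_0^t\rho^{k-1}$, because $\rho$ is slowly varying. By \eqref{mono} and \eqref{kar},
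$$k\int_0^t\bF(y)M_{k-1}(y)\dd y\sim k!\,m(t)\rho(t)^k .$$
The assertion for $k$ now follows from \eqref{kac} and Lemma \ref{taub}. By the method of moments and the slow variation of $\rho$, the Ces\`aro limit of $R(t)/\rho(t)$ is $Y_1$.

\smallskip
\noindent{\sc Case $\kappa=1$ with $m$ regularly varying of index $1-\alpha>0$.} The monotone density theorem gives $\bF\sim\rho\,\bG$ and shows that $\bG$ is regularly varying with index $-\alpha$. We have
$$\lim_{\eps\to0}\limsup_{t\to\infty}\Prob\{A_t<\eps t\}=0 .$$
For $\alpha>0$ this follows from the Dynkin--Lamperti theorem \cite[Section 8.6]{BGT}. For $\alpha=0$ it follows from $\Prob\{A_t\ge t/2\}\ge\bG(t)U(t/2)\to1$.

On the event $\{A_t\ge\eps t\}$ we have, uniformly,
$$R(t)=(1+o(1))\,\rho(t)\sum_{k\ge0}\mathbf e_{k+1}\bG(t-S_k)\1_{\{S_k\le t\}} .$$
By \eqref{kac} with $\bG$ in place of $\bF$, the last sum has moments $k!$. It is therefore standard exponential for every $t$, and $R(t)/\rho(t)$ converges in distribution to $Y_1$.

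\subsection*{Necessity}

Let $R(t)/a(t)$ have a Ces\`aro limit $Y$ with $\Prob\{Y>0\}>0$. Put $L(\theta):=\E e^{-\theta Y}$ and $\Lambda:=1-L$. Fix $\theta>0$ and take $\lambda=\theta/a(t)$. The averages of the law of $R(y)/a(y)$ over each interval $[ut,u't]$ converge to the law of $Y$. Also, $a(vt)/a(t)\to v^p$ locally uniformly in $v>0$. Hence
\begin{equation}\label{weak}
\frac1t\int_0^{ut}w_\lambda(y)\dd y\to\int_0^u\Lambda(\theta v^p)\dd v,\qquad u>0 .
\end{equation}
By \eqref{kac} and Lemma \ref{aver}, for every $u>0$,
\begin{equation}\label{master}
\frac{\theta}{a(t)}\int_0^{ut}\bF(y)(1-w_\lambda(y))\dd y=\int_0^{ut}\bG(y)\Lambda\big(\theta(u-y/t)^p\big)\dd y+o(m(t)).
\end{equation}

\smallskip
\noindent{\sc Case $p>0$.} Since $a$ increases, for $x\le t$
$$\frac1x\int_0^x(1-w_{1/a(t)}(y))\dd y\ge\frac1x\int_0^x\E e^{-R(y)/a(y)}\dd y .$$
The right-hand side is bounded away from $0$ for $x>0$. By \eqref{lap} and \eqref{mono}, $\rho\le Ca$ for some constant $C$. Proposition \ref{ineq} and \eqref{kac} then give $M_k\le k!\,(C_0Ca)^k$. Therefore $c_k:=\E Y^k$ satisfies $0<c_k\le k!\,(C_0C)^k$.

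The functions $m$ and $m_\eta$ are concave. So every sequence of times tending to $\infty$ has a subsequence along which
$$\frac{m(ut)}{m(t)}\to\fm(u),\qquad\frac{m_\eta(ut)}{a(t)m(t)}\to\fn(u),\qquad u>0 .$$
The limits are concave and nondecreasing, with $\fm(1)=1$ and $\fn(u)\le Cu^p\fm(u)$. In particular, $\fn(0+)=0$. We regard $\fm$ also as a measure on $[0,\infty)$, with mass $\fm(0+)$ at the origin.

By concavity, the derivatives $t\bF(vt)/(a(t)m(t))$ converge to $\fn'(v)$ in $L^1[0,u]$. Divide \eqref{master} by $m(t)$ and use \eqref{weak}. This gives
$$\theta\int_0^uL(\theta v^p)\,\fn'(v)\dd v=\int_{[0,u]}\Lambda(\theta(u-v)^p)\,\fm({\rm d}v).$$
Both sides are analytic in $\theta$ near $0$. Comparing the coefficients of $\theta^k$, we get
\begin{equation}\label{coef}
kc_{k-1}\int_0^uv^{(k-1)p}\fn'(v)\dd v=c_k\int_{[0,u]}(u-v)^{kp}\,\fm({\rm d}v),\qquad k\ge1 .
\end{equation}
Differentiation shows that, for almost all $u$ and all $k\ge1$,
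$$\int_{[0,u)}(1-v/u)^{kp-1}\,\fm({\rm d}v)=u^{1-p}\fn'(u)\,\frac{c_{k-1}}{p\,c_k}.$$

A finite measure on $[0,1]$ is determined by its moments. We apply this in the variable $(1-v/u)^p$. It follows that the image of $\fm|_{[0,u)}$ under $v\mapsto v/u$ is a multiple of one fixed measure, which depends only on $p$ and the law of $Y$. Thus
$$\fm(uv)=\chi(v)\fm(u),\qquad 0<v<1,$$
for almost all $u$, and by continuity for all $u>0$. The function $\chi$ does not depend on the subsequence. It is positive, monotone and multiplicative. Hence $\fm(u)=u^{1-\alpha}$, where $\alpha\in[0,1]$ by concavity and $\alpha$ does not depend on the subsequence.

Now \eqref{coef} with $k=1$ gives $\fn(u)=C_1u^{1-\alpha+p}$, where $C_1>0$ is again independent of the subsequence. The concavity of $\fn$ forces $\beta:=\alpha-p\ge0$. We have shown that $\rho\sim C_1a$, and that $m$ and $m_\eta$ are regularly varying with indices $1-\alpha$ and $1-\beta$. If $\alpha<1$, the monotone density theorem gives (A). If $\alpha=1$, then (B) holds with $\kappa=0$.

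\smallskip
\noindent{\sc Case $p=0$.} Put
$$\Phi_\lambda(t):=\lambda\int_0^t\bF(y)(1-w_\lambda(y))\dd y .$$
By \eqref{lap}, this is monotone in $\lambda$. So \eqref{master} shows that
\begin{equation}\label{loc}
\Phi_{\theta/a(t)}(t)/m(t)\to\Lambda(\theta)\quad\text{locally uniformly in }\theta>0 .
\end{equation}
Also, \eqref{lap} and \eqref{weak} with $\theta=1$ give
\begin{equation}\label{small}
t\bF(t)=O(a(t)m(t)).
\end{equation}

We shall differentiate \eqref{loc} on a time scale on which $a$ and $m$ change slowly. Fix a small $\delta>0$. For $s>0$, let $s'$ be the first time $y>s$ at which $m(y)/m(s)-1=\delta$ or $|a(y)/a(s)-1|=\delta$. It is finite because $a(t)\to\infty$. Put
$$x_1:=\frac{m(s')}{m(s)}-1,\qquad x_2:=\frac{a(s')}{a(s)}-1,\qquad x_3:=\frac{m_\eta(s')-m_\eta(s)}{a(s)m(s)} .$$
Below, $o(1)$ refers to $s\to\infty$ with $\delta$ and $\theta$ fixed. The constants in $O(\cdot)$ depend only on $\theta$ and the law of $Y$. With $\lambda=\theta/a(s)$, \eqref{loc} gives
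\begin{equation}\label{left}
\frac{\Phi_\lambda(s')-\Phi_\lambda(s)}{m(s)}=(1+x_1)\Lambda(\theta(1+x_2))-\Lambda(\theta)+o(1).
\end{equation}

We evaluate the same increment directly. For $y\in[s,s']$ we have $1-w_\lambda(y)=\E e^{-\theta R(y)/a(y)}+O(\delta)$. By assumption,
$$\Delta(y):=\int_0^y\big(\E e^{-\theta R(v)/a(v)}-L(\theta)\big)\dd v=o(y).$$
Integration by parts yields
$$\Big|\int_s^{s'}\bF\dd\Delta\Big|\le\sup_{y\ge s}\frac{|\Delta(y)|}{y}\,\big(2s\bF(s)+m_\eta(s')-m_\eta(s)\big).$$
In view of \eqref{small}, the left-hand side of \eqref{left} therefore equals
$$\theta x_3\big(L(\theta)+O(\delta)+o(1)\big)+o(1).$$
Taking $\theta=1$, we see that $x_3=O(\delta)+o(1)$. By Taylor's formula, for every $\theta>0$,
\begin{equation}\label{lin}
x_1\Lambda(\theta)+x_2\,\theta\Lambda'(\theta)-x_3\,\theta L(\theta)=O(\delta^2)+o(1).
\end{equation}

By a diagonal argument, there is a positive nonincreasing function $\delta=\delta(s)\to0$ for which these $o(1)$ terms are $o(\delta(s))$ for every rational $\theta$. With this choice, $(x_1,x_2,x_3)/\delta(s)$ is bounded. Each of its limit points $(y_1,y_2,y_3)$ satisfies
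\begin{equation}\label{rel}
y_1\Lambda(\theta)+y_2\,\theta\Lambda'(\theta)=y_3\,\theta L(\theta)\quad(\theta>0),\qquad y_1,y_3\ge0,\quad\max(y_1,|y_2|)=1 .
\end{equation}
The three functions $\Lambda(\theta)$, $\theta\Lambda'(\theta)$ and $\theta L(\theta)$ are positive. The first two are not proportional, since $\Lambda$ is bounded and nonconstant. So the linear relation in \eqref{rel} is unique up to a factor. The normalization fixes the modulus of this factor. The inequalities fix its sign, because $y_1=y_3=0$ is impossible. Therefore
$$(x_1,x_2,x_3)/\delta(s)\to(y_1,y_2,y_3),\qquad s\to\infty .$$

Starting from a large $t_0$, put $t_{n+1}:=t_n'$ and $\delta_n:=\delta(t_n)$. Then $t_n\to\infty$ by the continuity of $a$ and $m$. On $[t_n,t_{n+1}]$ both functions change by a factor $1+o(1)$. Moreover,
$$\log\frac{m(t_{n+1})}{m(t_n)}=(y_1+o(1))\delta_n,\qquad\log\frac{a(t_{n+1})}{a(t_n)}=(y_2+o(1))\delta_n .$$
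Since $a(t)\to\infty$, we have $\sum_n\delta_n=\infty$ and $y_2\ge0$. Hence $y_1+y_2\ge1$, and $y_3>0$ by \eqref{rel}. With $b:=am$,
$$b(t_{n+1})-b(t_n)=(y_1+y_2+o(1))\delta_nb(t_n),\qquad m_\eta(t_{n+1})-m_\eta(t_n)=(y_3+o(1))\delta_nb(t_n).$$
By the Stolz--Ces\`aro theorem and the monotonicity of $m_\eta$,
$$\frac{\rho(t)}{a(t)}=\frac{m_\eta(t)}{b(t)}\to\frac{y_3}{y_1+y_2}\in(0,\infty).$$
In particular, $\rho$ is slowly varying. It also follows that
$$\log\frac{m_\eta(t_{n+1})}{m_\eta(t_n)}=(y_1+y_2+o(1))\delta_n .$$
Thus the increments of $\log m$ and $\log m_\eta$ over $[t_n,t_{n+1}]$ tend to $0$, and their ratio tends to $\kappa:=y_1/(y_1+y_2)\in[0,1]$. Summing them, we see that $m\circ m_\eta^{-1}$ is regularly varying with index $\kappa$. So (B) holds, and the proof of Theorem \ref{main3} is complete.

\section{Remarks on the limit laws}\label{laws}

For $0<\kappa<1$ put $\gamma:=(1-\kappa)/\kappa$. Then $Y_\kappa$ has the same law as $(1-V^\gamma)/(1-\kappa)$, where $V$ is uniform on $(0,1)$. For instance, suppose that $\Prob\{\xi>t\}\sim1/t$ and $\Prob\{\eta>t\}\sim(\log t)^\gamma/t$ for some $\gamma>0$. Theorem \ref{main3} gives
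$$\frac{Z(t)}{(\log t)^\gamma}\ \Rightarrow\ \frac{1-V^\gamma}{\gamma},$$
whatever the dependence between $\xi$ and $\eta$. For $\gamma=1$ the limit is uniform.

The following heuristic, which is not used in the proofs, explains where $V$ comes from. When $m$ is slowly varying, the arrivals preceding the latest one have density about $1/m(y)$ at distance $y$ from $t$. So $Z(t)$ should be close to $\int_{A_t}^t\bF(y)/m(y)\dd y$. The only randomness left is the age $A_t$, and $m(A_t)/m(t)$ is asymptotically uniform by a theorem of Erickson \cite{E70}.

Finally, we show that Ces\`aro convergence in Theorem \ref{main2} can be strictly weaker than convergence in distribution. Put $x_n:=(n!)^2$, and let $(\xi,\eta)=(x_n,(1+2/n)x_n)$ with probability $2^{-n}$, $n\ge1$. Then $c=d=1$, so the Ces\`aro limit is the constant $1$.

Consider the first customer who is followed by an interarrival time of at least $x_n$. His arrival time has mean $O(x_{n-1})=o(x_n/n)$. With probability $1/2$ that interarrival time equals $x_n$. Hence, with probability $1/2+o(1)$, he is still in service at time $(1+1/n)x_n$ and is not the latest customer. The latest customer is always in service, because $\eta>\xi$. Therefore
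$$\liminf_{n\to\infty}\Prob\{Z((1+1/n)x_n)\ge2\}\ge1/2 .$$

\section{Appendix}

\begin{Lemma}\label{comp}
Let $a$ be measurable and bounded away from $0$. If the laws of one of $Z(t)/a(t)$ and $R(t)/a(t)$ are tight, then so are the laws of the other. The same holds for their averages over $[0,t]$. If $a(t)\to\infty$, then the two families have the same limits in distribution and the same Ces\`aro limits.
\end{Lemma}

\begin{proof}
Put $r_k:=\bF(t-S_k)\1_{\{S_k\le t\}}$ and $Q:=\sum_kr_k$. Let $\Sigma=\sum_kD_k$ be either of the sums defining $Z(t)$ and $R(t)$. Given $(\xi_j,\eta_j,\mathbf e_j)_{j\le k}$, the variable $D_k\ge0$ has mean $r_k\le1$ and variance at most $r_k$. For $K>0$, the martingale sum
$$\mathcal M:=\sum_k(D_k-r_k)\1_{\{r_0+\ldots+r_k\le K\}}$$
therefore satisfies $\E\mathcal M^2\le K$. On $\{Q\le K\}$ we have $\mathcal M=\Sigma-Q$. On $\{Q>K\}$ we have $\Sigma\ge\mathcal M+K-1$. By Chebyshev's inequality,
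$$\Prob\{|\Sigma-Q|>x,\ Q\le K\}\le K/x^2,\qquad\Prob\{Q>K\}\le\Prob\{\Sigma>K/2-1\}+4/K .$$
All the assertions follow by taking $K$ and $x$ proportional to $a(t)$ and, in the Ces\`aro case, averaging over time.
\end{proof}

\begin{Lemma}\label{aver}
For each $t>0$ let $f_t\ge0$ be measurable and locally bounded, and put $\phi_t:=f_t*U$. Suppose that $t^{-1}\int_0^{ut}\phi_t(y)\dd y\to\int_0^ug(v)\dd v$ for all $u>0$, where $g$ is continuous on $[0,\infty)$. Then, for all $u>0$,
$$\int_0^{ut}f_t(y)\dd y=\int_0^{ut}\bG(y)g(u-y/t)\dd y+o(m(t)).$$
\end{Lemma}

\begin{proof}
By monotonicity, the assumed convergence is locally uniform in $u$. The function $I_t(x):=\int_0^xf_t(y)\dd y$ is nondecreasing. So, by \eqref{basic},
$$I_t(ut)\le\frac1{\eps t}\int_{ut}^{(u+\eps)t}I_t(x)\dd x=\int_0^{(u+\eps)t}\bG(y)\bigg[\frac1{\eps t}\int_{ut-y}^{(u+\eps)t-y}\phi_t(x)\dd x\bigg]\dd y .$$
Uniformly in $y$, the bracket equals $\eps^{-1}\int_{u-y/t}^{u+\eps-y/t}g(v)\dd v+o(1)$. For $y\le ut$ this average tends to $g(u-y/t)$ uniformly as $\eps\to0$. The remaining values of $y$ carry weight
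$$\int_{ut}^{(u+\eps)t}\bG(y)\dd y\le\eps\,m(ut)/u .$$
Since $m(ut)\le(1\vee u)m(t)$, the upper bound follows. Averaging $I_t$ over $[(u-\eps)t,ut]$ gives the lower bound in the same way.
\end{proof}

\begin{Lemma}\label{taub}
Let $f\ge0$ be measurable and locally bounded, let $\ell$ be slowly varying, and let $b\ge0$. Then
$$\frac1{t\ell(t)}\int_0^tf*U(y)\dd y\to b\quad\Longleftrightarrow\quad\frac1{m(t)\ell(t)}\int_0^tf(y)\dd y\to b .$$
\end{Lemma}

\begin{proof}
The direct implication is Lemma \ref{aver} with $f_t=f/\ell(t)$. For the converse, put $I(x):=\int_0^xf(y)\dd y$. The Laplace transforms of $f$ and $\bG$ at the point $1/t$ are
$$\int_0^\infty e^{-u}I(ut)\dd u\qquad\text{and}\qquad\int_0^\infty e^{-u}m(ut)\dd u\ge m(t)/e .$$
For each $u>0$,
$$\frac{I(ut)-b\,\ell(t)m(ut)}{\ell(t)m(t)}\to0 .$$
For large $t$ this quotient is bounded in modulus by a constant times $1+u^2$. This follows from monotonicity for $u\le1$ and from Potter's bound for $u>1$. Hence the ratio of the two transforms is $(b+o(1))\ell(t)$. By \eqref{basic}, the Laplace transform of $f*U$ at $1/t$ is $(b+o(1))t\ell(t)$. Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT} completes the proof.
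\end{proof}

The last lemma uses the strong renewal theorem in the following form. If $m$ is slowly varying, then
\begin{equation}\label{srt}
U(x)-U(x-\omega)\sim\omega/m(x),\qquad x\to\infty .
\end{equation}
Here $\omega$ is the span of the law of $\xi$ if that law is arithmetic, and $\omega=1$ otherwise. For $\E\xi<\infty$ this is Blackwell's theorem. For $\E\xi=\infty$ it is due to Uchiyama \cite{U}, and to Erickson \cite{E70} when $\bG$ is regularly varying.

\begin{Lemma}\label{key}
Suppose that $m$ is slowly varying. Let $f=hg$, where $h\ge0$ is bounded and nonincreasing, and $g\ge0$ is locally bounded and regularly varying. If $I(t):=\int_0^tf(y)\dd y\to\infty$, then $f*U(t)\sim I(t)/m(t)$.
\end{Lemma}

\begin{proof}
Fix $\eps\in(0,1/4)$ and consider the intervals $[j\omega,(j+1)\omega)$ with $j\omega\le(1-\eps)t$. By \eqref{srt}, each of them has mass $(1+o(1))\omega/m(t)$ under the measure $U(t-{\rm d}y)$, uniformly in $j$. On the $j$th interval, $f$ lies between its averages over the two neighbouring intervals, up to a factor that tends to $1$ as $j\to\infty$. So these intervals contribute
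$$(1+o(1))\,I((1-\eps)t+O(1))/m(t)$$
to $f*U(t)$.

For $y\in[t/2,t]$, a comparison with the values of $f$ on $[t/4,t/2]$ gives $f(y)\le CI(t)/t$, where $C$ does not depend on $t$. Hence the remaining values of $y$ contribute $O(\eps)I(t)$ to $I(t)$. By Erickson's inequality, they contribute at most
$$CI(t)U(\eps t)/t=O(\eps)I(t)/m(t)$$
to $f*U(t)$. It remains to let $\eps\to0$.
\end{proof}

\end{document}
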